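\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Maximal slope of products of ferromagnetic correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sums of a non-negative function over the subspaces of a finite vector
space define a Harder--Narasimhan polygon. We prove that its maximal slope
is submultiplicative, with no error term, as soon as one factor is a
correlation function of a ferromagnetic Potts model. We deduce sharp bounds
for the power sums of such functions, and the optimal exponent in a
Freiman--Ruzsa theorem for them. We also show that the bound for the sum of
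squares, if it held for the half-period values of theta functions, would
imply the tight reverse Minkowski conjecture of Regev and
Stephens-Davidowitz. We have not proved it for theta functions, so the
conjecture is not settled here.
\end{abstract}

\section{Introduction}

A Euclidean lattice is called \emph{stable} if it has covolume $1$ and each
of its sublattices has covolume at least $1$ in its linear span. For a
discrete subset $S$ of a Euclidean space and for $t>0$, put
\[
\rho(S)=\sum_{x\in S}e^{-\pi\|x\|^2},\qquad
\vartheta(t)=\rho(\sqrt t\,\mathbb Z).
\]
The \emph{tight reverse Minkowski conjecture}, raised by Regev and
Stephens-Davidowitz \cite{RS24}, asserts that
\begin{equation}\label{Equ:conjecture}
\rho(\sqrt t\,L)\le\vartheta(t)^n
\end{equation}
for every stable lattice $L$ of rank $n$ and every $t>0$. The following
results are known.
\begin{enumerate}
\item[1)] It is proved in \cite{RS24} that $\rho(sL)\le 3/2$ for
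$s=10(\log n+2)$, and that \eqref{Equ:conjecture} holds when $t$ is large
enough or small enough in terms of $n$.
\item[2)] Eisenberg, Regev and Stephens-Davidowitz \cite{ERS} proved the
analogue of \eqref{Equ:conjecture} for the Epstein zeta function in its
range of convergence.
\item[3)] For integral unimodular lattices, Kominers proved
\eqref{Equ:conjecture} in rank at most $32$ \cite{K1} and for lattices
built from binary self-dual codes \cite{K2}. Shi, Dai and Sol\'e
\cite{SDS} treated extremal lattices.
\end{enumerate}

We shall see that \eqref{Equ:conjecture} follows from an inequality for
certain functions on $\F_2^n$, and we shall prove this inequality for
another large class of functions. Let $V$ be a vector space of dimension
$n\ge1$ over $\F_q$ and let $f:V\to[0,1]$ be a function with $f(0)=1$. For
$S\subset V$, write $f(S)=\sum_{x\in S}f(x)$. The \emph{polygon} of $f$ is
the least concave function $P_f$ on $[0,n]$ such that
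$P_f(\dim H)\ge\log f(H)$ for every subspace $H$. We define the
\emph{slopes} $1\ge k_1(f)\ge\dots\ge k_n(f)\ge0$ by
\[
\log\big(1+(q-1)k_i(f)\big)=P_f(i)-P_f(i-1).
\]
The \emph{maximal slope} $k_{\max}(f)=k_1(f)$ is thus the least $k$ such
that $f(H)\le(1+(q-1)k)^{\dim H}$ for all $H$. We say that $f$ is
\emph{semistable} if all its slopes are equal.

The function $f$ is called \emph{ferromagnetic} if there are a
finite-dimensional $\F_q$-vector space $Y$, a linear map $p:Y\to V$, a
finite family $(\ell_e)_{e\in E}$ of linear forms on $Y$, and numbers
$u_e\in[0,1]$, such that
\begin{equation}\label{Equ:ferro}
f(x)=\frac{w(p^{-1}(x))}{w(\ker p)},\qquad\text{where}\quad
w(y)=\prod_{e\,:\,\ell_e(y)\ne0}u_e .
\end{equation}
No bound is imposed on $\dim Y$ or on $|E|$. Up to normalization, this
class contains the marginals of ferromagnetic Potts models and the coset
weight enumerators of linear codes. It also contains the heat kernel of
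every weighted Cayley graph of $\F_2^n$: if the generators $v_e$ have rates
$r_e$, take $Y=\F_2^E$, $p(y)=\sum y_ev_e$ and $u_e=\tanh(r_et)$.

Our main result is the following.

\begin{theorem}\label{Thm:main}
Let $f$ be a ferromagnetic function on $V$.
\begin{enumerate}
\item[1)] For every function $g:V\to[0,1]$ with $g(0)=1$,
\begin{equation}\label{Equ:product}
k_{\max}(fg)\le k_{\max}(f)\,k_{\max}(g).
\end{equation}
\item[2)] For every integer $m\ge1$,
\begin{equation}\label{Equ:power}
\sum_{x\in V}f(x)^m\le\prod_{i=1}^n\big(1+(q-1)k_i(f)^m\big).
\end{equation}
\end{enumerate}
\end{theorem}

Both inequalities are equalities for products of one-variable functions
(Remark \ref{Rem:split}). The first is an analogue of the tensor product
theorem for slopes, which for lattices was conjectured by Bost and proved
by Chen and Yuan \cite{CY}. We do not use that theorem.

The second inequality has a consequence in additive combinatorics. For
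$q=2$, the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and
Tao \cite{GGMT} says that a set of small doubling is close to a subspace,
with a polynomial loss. For ferromagnetic functions we obtain the exact
exponent in a statement of this kind.

\begin{corollary}\label{Cor:PFR}
Let $f$ be a ferromagnetic function on $V=\F_2^n$ and let
$K=\sum f(x)/\sum f(x)^2$. There is a subspace $H$ such that
\[
\frac{f(H)}{|H|}\cdot\frac{f(H)}{f(V)}\ge K^{-\gamma},\qquad
\gamma=\frac{\log\sqrt2}{\log\big((1+\sqrt2)/2\big)}=1.84\ldots
\]
For no $n$ can $\gamma$ be replaced by a smaller number.
\end{corollary}

We return to lattices. For a lattice $\Lambda$, define a function on the
$\F_2$-vector space $\Lambda/2\Lambda$ by
$f_\Lambda(c)=\rho(\Lambda+c/2)/\rho(\Lambda)$. By Poisson summation it
takes values in $[0,1]$.

\begin{theorem}\label{Thm:reduction}
Suppose that, for every lattice $\Lambda$ of rank at most $n$, the
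function $f_\Lambda$ satisfies \eqref{Equ:power} with $q=m=2$. Then
\eqref{Equ:conjecture} holds for all stable lattices of rank $n$ and all
$t>0$.
\end{theorem}

Theorem \ref{Thm:main} and Corollary \ref{Cor:PFR} are unconditional, but
\textbf{they fall short of the conjecture}. Our proof needs a
representation \eqref{Equ:ferro}, which we do not have for $f_\Lambda$,
and we do not know whether the hypothesis of Theorem \ref{Thm:reduction}
is true.

The proof of Theorem \ref{Thm:main} varies the parameters $u_e$ one at a
time. The function $f$ then moves on a segment, and its Harder--Narasimhan
flag may jump. The main point is that the product
$\prod_i(1+(q-1)\tau k_i(f))$ is nevertheless concave on the segment, for
every $\tau\in[0,1]$. This reduces the problem to indicator functions of
subspaces.

Varying one coupling at a time is a standard device for the random-cluster
model of Fortuin and Kasteleyn \cite{FK}; see \cite{Grimmett}. Deforming a
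semistable object until it splits along a canonical flag is the method of
\cite{RS24}, which follows Shapira and Weiss \cite{SW}. Related
inequalities are those of Samorodnitsky \cite{Sam}, which bound norms of a
noisy function on the cube by norms of its coordinate marginals. In our
setting $V$ has no distinguished basis.

Section 2 collects elementary facts on polygons, and Section 3 the
correlation inequality that we need. The concavity is proved in Section 4
and turned into an upper bound in Section 5. Section 6 contains the proof
of Theorem \ref{Thm:reduction}. Theorem \ref{Thm:main} and its corollary
are proved in Section 7.

\section{Notation and preliminary results}

Let $f:V\to[0,1]$ satisfy $f(0)=1$. We have $P_f(0)=0$ and
$P_f(n)=\log f(V)$. The bounds $f(H)\le q^{\dim H}$ and $f(H)\le f(V)$
show that the slopes do lie in $[0,1]$.

We say that a subspace $H$ \emph{lies on the polygon} if
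$\log f(H)=P_f(\dim H)$. A \emph{vertex} is an endpoint of $[0,n]$ or an
integer at which $P_f$ is not differentiable. Every vertex is the
dimension of some subspace lying on the polygon.

A non-negative function $f$ on a finite vector space is called
\emph{supermodular} if, for all subspaces $H$ and $H'$,
\[
f(H)f(H')\le f(H\cap H')f(H+H').
\]
The next lemma is the usual construction of the Harder--Narasimhan flag,
in the form given by Grayson \cite{Grayson}.

\begin{lemma}\label{Lem:HN}
If $f$ is supermodular, then for each vertex $j$ exactly one subspace of
dimension $j$ lies on the polygon. These subspaces form a flag.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ lie on the polygon, with dimensions $j$ and $j'$, where
$j$ is a vertex. It is enough to show that one contains the other. If not,
put $i=\dim(H\cap H')$ and $i'=\dim(H+H')$. Both $j$ and $j'$ lie strictly
between $i$ and $i'$, and $i+i'=j+j'$. Supermodularity gives
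$P_f(j)+P_f(j')\le P_f(i)+P_f(i')$. As $P_f$ is concave, it must be affine
on $[i,i']$. This is impossible since $j$ is a vertex.
\end{proof}

We call this flag $0=V_0\subset V_1\subset\dots\subset V_d=V$ the
\emph{Harder--Narasimhan flag} of $f$. For subspaces $H\subset H'$, define
a function on $H'/H$ by
\[
f_{H'/H}(x+H)=f(x+H)/f(H).
\]
Then $f_{H'/H}(W/H)=f(W)/f(H)$ whenever $H\subset W\subset H'$. Since
$P_f$ is affine between consecutive vertices, each $f_{V_j/V_{j-1}}$ is
semistable. The slopes of these functions, taken together, are the slopes
of $f$.

\begin{remark}\label{Rem:split}
Let $1\ge k_1\ge\dots\ge k_n\ge0$ and $f(x)=\prod_{x_i\ne0}k_i$ on
$\F_q^n$. This function is ferromagnetic. A subspace $H$ of dimension $j$
projects bijectively onto some $j$ coordinates, so
$f(H)\le\prod_{i\le j}(1+(q-1)k_i)$, with equality for the span of the
first $j$ basis vectors. Hence $k_i(f)=k_i$. It follows that
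\eqref{Equ:power} is an equality for $f$, and that \eqref{Equ:product} is
an equality for any two functions of this form.
\end{remark}

We shall also use a variant of the majorization inequality.

\begin{lemma}\label{Lem:majorization}
Let $\varphi$ be a differentiable, non-decreasing, convex function on an
interval containing $x_1\ge\dots\ge x_n$ and $y_1,\dots,y_n$. Suppose that
$\sum_{i\le j}(x_i-y_i)\le c$ for $1\le j\le n$. Then
\[
\sum_{i=1}^n\varphi(x_i)\le\sum_{i=1}^n\varphi(y_i)+c\,\varphi'(x_1).
\]
The inequality is strict if $\varphi$ is strictly convex and $x_i\ne y_i$
for some $i$.
\end{lemma}

\begin{proof}
We have $\varphi(x_i)-\varphi(y_i)\le\varphi'(x_i)(x_i-y_i)$, with strict
inequality if $\varphi$ is strictly convex and $x_i\ne y_i$. The sequence
$\varphi'(x_i)$ is non-negative and non-increasing, so summation by parts
gives the result.
\end{proof}

In Sections 6 and 7 we use the function
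\begin{equation}\label{Equ:phi}
\phi(x)=\log\big(1+(e^x-1)^2\big),\qquad 0\le x\le\log2 .
\end{equation}
With $k=e^x-1$ we have $\phi'(x)=2k(1+k)/(1+k^2)$. The derivative of this
expression in $k$ is $2(1+2k-k^2)/(1+k^2)^2>0$. Thus $\phi$ is strictly
convex and $0\le\phi'\le2$.

\section{Reminder on the random-cluster expansion}

Let $w$ be as in \eqref{Equ:ferro}. For $A\subset E$, put
\[
Y_A=\bigcap_{e\notin A}\ker\ell_e,\qquad
\nu(A)=\prod_{e\in A}u_e\prod_{e\notin A}(1-u_e).
\]
The factor of $w$ indexed by $e$ equals
$u_e+(1-u_e)\mathbf 1_{\ker\ell_e}$. Expanding the product gives the
formula of Fortuin and Kasteleyn:
\begin{equation}\label{Equ:FK}
w=\sum_{A\subset E}\nu(A)\,\mathbf 1_{Y_A}.
\end{equation}

We recall the four functions theorem of Ahlswede and Daykin.

\begin{theorem}[\cite{AD}]\label{Thm:AD}
Let $\alpha_1,\dots,\alpha_4$ be non-negative functions on the subsets of
a finite set such that
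$\alpha_1(A)\alpha_2(B)\le\alpha_3(A\cap B)\alpha_4(A\cup B)$ for all $A$
and $B$. Then
$(\sum\alpha_1)(\sum\alpha_2)\le(\sum\alpha_3)(\sum\alpha_4)$.
\end{theorem}

The following correlation inequality of Griffiths type is a standard
consequence.

\begin{proposition}\label{Pro:supermodular}
The function $w$ is supermodular on $Y$. Every ferromagnetic function is
supermodular.
\end{proposition}

\begin{proof}
Let $U$ and $U'$ be subspaces of $Y$. The intersection of $U\cap Y_A$ and
$U'\cap Y_B$ is $U\cap U'\cap Y_{A\cap B}$, and their sum is contained in
$(U+U')\cap Y_{A\cup B}$. Hence
\[
|U\cap Y_A|\,|U'\cap Y_B|\le
|U\cap U'\cap Y_{A\cap B}|\,|(U+U')\cap Y_{A\cup B}|.
\]
Also $\nu(A)\nu(B)=\nu(A\cap B)\nu(A\cup B)$. By \eqref{Equ:FK} and
Theorem \ref{Thm:AD}, $w(U)w(U')\le w(U\cap U')w(U+U')$. For the second
assertion, take $U=p^{-1}(H)$ and $U'=p^{-1}(H')$, and note that
$U+U'\subset p^{-1}(H+H')$.
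\end{proof}

The set $p^{-1}(x)\cap Y_A$ is empty or is a coset of $\ker p\cap Y_A$.
So, by \eqref{Equ:FK}, formula \eqref{Equ:ferro} always defines a function
with values in $[0,1]$. The class of ferromagnetic functions is preserved
by two operations.
\begin{enumerate}
\item[1)] \emph{Subquotients.} To represent $f_{H'/H}$, replace $Y$ by
$p^{-1}(H')$ and compose $p$ with the projection onto $H'/H$.
\item[2)] \emph{External products.} To represent
$(x,x')\mapsto f(x)f'(x')$, take the direct sum of the two sets of data.
\end{enumerate}

\section{Variation of the slopes along a segment}

For $\tau\in[0,1]$, put
\[
B_\tau(f)=\prod_{i=1}^n\big(1+(q-1)\tau k_i(f)\big).
\]

\begin{proposition}\label{Pro:concave}
Let $f_0,f_1:V\to[0,1]$ take the value $1$ at the origin, and put
$f_\lambda=(1-\lambda)f_0+\lambda f_1$. Suppose that
\begin{enumerate}
\item[i)] $f_\lambda$ is supermodular for every $\lambda\in[0,1]$;
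\item[ii)] $f_1(H)/f_0(H)\le f_1(H')/f_0(H')$ whenever $H\subset H'$.
\end{enumerate}
Then $B(\lambda)=B_\tau(f_\lambda)$ is a concave function on $[0,1]$.
\end{proposition}

\begin{proof}
The function $B$ is continuous, since $V$ has finitely many subspaces. The
Harder--Narasimhan flag of $f_\lambda$ is determined by the signs of
finitely many polynomials in $\lambda$. These are the differences between
monomials in the $f_\lambda(H)$ which tell whether a point
$(\dim H,\log f_\lambda(H))$ lies above a chord joining two other such
points. So the flag is locally constant outside a finite set of values of
$\lambda$.

Put $r(H)=\frac{d}{d\lambda}\log f_\lambda(H)$. If $R=f_1(H)/f_0(H)$, then
$r(H)=(R-1)/(1-\lambda+\lambda R)$, which increases with $R$. By ii),
$r(H)\le r(H')$ for $H\subset H'$. Moreover $r(0)=0$, and
$\frac{d}{d\lambda}r(H)=-r(H)^2$ because $f_\lambda(H)$ is affine in
$\lambda$.

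\smallskip
1) Consider an open interval on which the flag $(V_j)_{0\le j\le d}$ is
constant. Put
\[
n_j=\dim(V_j/V_{j-1}),\qquad
a_j=\Big(\frac{f_\lambda(V_j)}{f_\lambda(V_{j-1})}\Big)^{1/n_j},\qquad
s_j=\frac{\tau a_j}{1-\tau+\tau a_j}\in[0,1],
\]
and $y_j=r(V_j)-r(V_{j-1})\ge0$. Then
$B=\prod_j(1-\tau+\tau a_j)^{n_j}$ and $(\log a_j)'=y_j/n_j$, so
\begin{equation}\label{Equ:first derivative}
B'/B=\sum_js_jy_j .
\end{equation}
Furthermore,
\[
s_j'=\frac{s_j(1-s_j)y_j}{n_j},\qquad
y_j'=r(V_{j-1})^2-r(V_j)^2=-y_j\Big(y_j+2\sum_{i<j}y_i\Big).
\]
Since $B''/B=(B'/B)'+(B'/B)^2$, we obtain
\[
\frac{B''}{B}=-\sum_j\Big(1-\frac1{n_j}\Big)s_j(1-s_j)y_j^2
-2\sum_{i<j}(1-s_i)s_jy_iy_j\le0 .
\]

2) It remains to prove that $B'$ has the same limit on both sides of any
$\lambda_0\in(0,1)$. Let $(W_l)$ be the flag of $f_{\lambda_0}$, and let
$(V_j)$ be the flag on a small open interval with endpoint $\lambda_0$.

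By Lemma \ref{Lem:HN}, each $W_l$ is the unique maximizer of
$\log f_{\lambda_0}(H)-c\dim H$ for a suitable real number $c$. This
remains true for $\lambda$ near $\lambda_0$. Hence $(V_j)$ refines
$(W_l)$.

By continuity, every $V_j$ lies on the polygon of $f_{\lambda_0}$. So for
all $j$ with $W_{l-1}\subset V_{j-1}\subset V_j\subset W_l$, the numbers
$a_j$ have the common limit
\[
b_l=\big(f_{\lambda_0}(W_l)/f_{\lambda_0}(W_{l-1})\big)^{1/\dim(W_l/W_{l-1})}.
\]
In the limit, the corresponding terms of \eqref{Equ:first derivative}
telescope, and $B'/B$ tends to
\[
\sum_l\frac{\tau b_l}{1-\tau+\tau b_l}\,
\big(r(W_l)-r(W_{l-1})\big)\Big|_{\lambda=\lambda_0}.
\]
This value does not depend on the refinement, hence not on the side.
\end{proof}

\section{Upper bound for the sum of a product}

\begin{theorem}\label{Thm:sum}
Let $f$ be a ferromagnetic function on $V$ and let $\tau\in[0,1]$. Let $g$
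be a non-negative function on $V$ such that
$g(H)\le(1+(q-1)\tau)^{\dim H}$ for every subspace $H$. Then
\[
\sum_{x\in V}f(x)g(x)\le B_\tau(f).
\]
\end{theorem}

\begin{proof}
We use induction on the number of $e\in E$ with $0<u_e<1$. If there is
none, then $w$ is the indicator function of a subspace of $Y$, and $f$ is
the indicator function of its image $S$. Since $f(H)=|H\cap S|$, exactly
$\dim S$ slopes of $f$ equal $1$ and the others vanish. The inequality is
then the hypothesis on $g(S)$.

Otherwise choose $e$ with $0<u_e<1$. Let $w_0,f_0$ (resp.\ $w_1,f_1$) be
obtained by replacing $u_e$ by $0$ (resp.\ by $1$). Replacing $u_e$ by
$u\in[0,1]$ gives the weight $(1-u)w_0+uw_1$, hence the function
$f_\lambda=(1-\lambda)f_0+\lambda f_1$ with
\[
\lambda=\frac{u\,w_1(\ker p)}{(1-u)\,w_0(\ker p)+u\,w_1(\ker p)} .
\]
As $u$ runs over $[0,1]$, so does $\lambda$. Thus every $f_\lambda$ is
ferromagnetic, and is supermodular by Proposition \ref{Pro:supermodular}.

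We check condition ii) of Proposition \ref{Pro:concave}. Let
$N=\ker\ell_e$, so that $w_0=w_1\mathbf 1_N$. Let $H\subset H'$, and put
$U=p^{-1}(H)$ and $U'=p^{-1}(H')$. The subspaces $U$ and $U'\cap N$ have
intersection $U\cap N$, and their sum is contained in $U'$. By the
supermodularity of $w_1$,
\[
w_1(U)\,w_0(U')\le w_0(U)\,w_1(U'),
\]
which is the required condition.

Let $\lambda$ be such that $f=f_\lambda$. The induction hypothesis and
Proposition \ref{Pro:concave} give
\[
\sum_{x\in V}f(x)g(x)\le(1-\lambda)B_\tau(f_0)+\lambda B_\tau(f_1)
\le B_\tau(f).\qedhere
\]
\end{proof}

\begin{remark}
Some hypothesis on $f$ is necessary. On $\F_2^3$, let $f$ equal $1$ at the
origin, $1/3$ at the four points with $x_1=1$, and $0$ elsewhere. The
largest sums over subspaces of dimension $1,2,3$ are $4/3$, $5/3$, $7/3$,
so $k_{\max}(f)=1/3$. But $\sum f(x)^2=13/9>(10/9)^3$, so that
$k_{\max}(f^2)>k_{\max}(f)^2$.
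\end{remark}

\section{A criterion for the tight reverse Minkowski inequality}

This section proves Theorem \ref{Thm:reduction} and does not depend on
Sections 3--5. For a lattice $\Lambda$ of rank $n$, let
$\mu_1\ge\dots\ge\mu_n$ be the successive increments of the concave
envelope of the points
$(\operatorname{rk}\Gamma,-\log\operatorname{covol}\Gamma)$, where
$\Gamma$ runs over the sublattices of $\Lambda$. Put
\[
M(\Lambda)=\prod_{i=1}^n\vartheta(e^{-2\mu_i}).
\]
The $\mu_i$ are all equal if and only if $\Lambda=\sqrt t\,L$ with $L$
stable, and then $M(\Lambda)=\vartheta(t)^n$. We use the following known
facts.
\begin{enumerate}
\item[(a)] If the $\mu_i$ are not all equal, there is a proper non-zero
primitive sublattice $\Gamma$ such that the numbers $\mu_i$ of $\Lambda$
are those of $\Gamma$ together with those of $\Lambda/\Gamma$
\cite{Grayson}. For every primitive sublattice $\Gamma$ one has
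$\rho(\Lambda)\le\rho(\Gamma)\rho(\Lambda/\Gamma)$ \cite{RS24}.
\item[(b)] The stable lattices in $\mathbb R^n$ form a compact set, which
is preserved by duality (see \cite{RS24}).
\item[(c)] The function $t\vartheta'(t)/\vartheta(t)$ is increasing
\cite{FS}. Hence $\mu\mapsto\log\vartheta(e^{-2\mu})$ is convex. It is
clearly increasing.
\end{enumerate}
The substitution $(x,y)\mapsto((x+y)/2,(x-y)/2)$ on $\Lambda\times\Lambda$
gives the classical duplication formula
\begin{equation}\label{Equ:duplication}
\rho(\Lambda/\sqrt2)^2=\rho(\Lambda)^2\sum_{c\in\Lambda/2\Lambda}f_\Lambda(c)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:reduction}]
We show by induction on the rank that $\rho(\Lambda)\le M(\Lambda)$. In
rank one this is an equality. Assume it in ranks less than $n$, let $D$ be
the supremum of $\rho/M$ in rank $n$, and suppose that $D>1$.

By (a) and the induction hypothesis, the ratio can exceed $1$ only for
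lattices $\sqrt t\,L$ with $L$ stable. By (b) and Poisson summation, the
ratio for these lattices tends to $1$, uniformly in $L$, as $t\to\infty$
and as $t\to0$. So $D$ is finite and is attained on a compact set of pairs
$(L,t)$. Choose such a pair with $t$ as large as possible, and put
\[
\Lambda=\sqrt{2t}\,L,\qquad
C=\frac{D\,\vartheta(2t)^n}{\rho(\Lambda)},\qquad
\beta=\log\frac{\vartheta(t/2)}{\vartheta(2t)} .
\]
The choice of $t$ gives $C>1$. For the lattice $\sqrt{2t}\,\mathbb Z$, the
two values of the function $f$ are $1$ and $e^\beta-1$. Hence
$0\le\beta\le\log2$, and \eqref{Equ:duplication} gives
\begin{equation}\label{Equ:rank one}
e^{\phi(\beta)}=\vartheta(t)^2/\vartheta(2t)^2,
\end{equation}
where $\phi$ is defined in \eqref{Equ:phi}.

Let $H\subset\Lambda/2\Lambda$ be a subspace of dimension $j$, and let
$\Lambda_H$ be the union of the cosets $\Lambda+c/2$ for $c\in H$. This
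lattice contains $\Lambda$ with quotient $(\mathbb Z/2)^j$. If
$\Gamma\subset\Lambda_H$ has rank $r$, then $\Gamma\cap\Lambda$ has index
at most $2^{\min(r,j)}$ in $\Gamma$. Since $L$ is stable,
\[
-\log\operatorname{covol}\Gamma\le-\frac r2\log(2t)+\min(r,j)\log2 .
\]
The right-hand side is concave in $r$, so it bounds the sum of the first
$r$ numbers $\mu_i$ of $\Lambda_H$. By (c) and Lemma
\ref{Lem:majorization} with $c=0$,
\[
\rho(\Lambda_H)\le D\,M(\Lambda_H)\le D\,\vartheta(t/2)^j\,\vartheta(2t)^{n-j}.
\]
In other words, $\log f_\Lambda(H)\le\log C+j\beta$.

The numbers $x_i=\log(1+k_i(f_\Lambda))$ therefore satisfy
$\sum_{i\le j}(x_i-\beta)\le\log C$ for all $j$. It follows that
\[
\sum_{i=1}^n\phi(x_i)<n\phi(\beta)+2\log C .
\]
Indeed, if some $x_i$ differs from $\beta$, this is the strict case of
Lemma \ref{Lem:majorization} together with $\phi'\le2$. Otherwise it holds
because $C>1$.

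The hypothesis of the theorem says that
$\sum_cf_\Lambda(c)^2\le\exp\sum_i\phi(x_i)$. With \eqref{Equ:duplication}
and \eqref{Equ:rank one}, we get
\[
D^2\vartheta(t)^{2n}=\rho(\sqrt t\,L)^2
<\rho(\Lambda)^2\,C^2\,\frac{\vartheta(t)^{2n}}{\vartheta(2t)^{2n}}
=D^2\vartheta(t)^{2n},
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}

The next lemma reduces \eqref{Equ:power} to the semistable case.

\begin{lemma}\label{Lem:splitting}
Let $f$ be ferromagnetic on $V$, let $H$ be a subspace and let $m\ge1$ be
an integer. Then
\[
\sum_{x\in V}f(x)^m\le\Big(\sum_{x\in H}f(x)^m\Big)
\Big(\sum_{z\in V/H}f_{V/H}(z)^m\Big).
\]
\end{lemma}

\begin{proof}
The function $F(x_1,\dots,x_m)=f(x_1)\cdots f(x_m)$ on $V^m$ is
ferromagnetic, hence supermodular. If $\Delta$ is the diagonal of $V^m$,
then
\[
F(\Delta)F(H^m)\le F(\Delta\cap H^m)F(\Delta+H^m).
\]
Now $F(H^m)=f(H)^m$ and $F(\Delta+H^m)=f(H)^m\sum_zf_{V/H}(z)^m$. Dividing
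by $f(H)^m$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
1) Let $H$ be a non-zero subspace. The restriction of $f$ to $H$ is
ferromagnetic and its slopes are at most $k_{\max}(f)$. Theorem
\ref{Thm:sum}, applied on $H$ with $\tau=k_{\max}(g)$, gives
\[
(fg)(H)\le\big(1+(q-1)k_{\max}(f)k_{\max}(g)\big)^{\dim H}.
\]
As this holds for every $H$, we obtain \eqref{Equ:product}.

2) By 1) and induction on $m$, we have $k_{\max}(f^m)\le k_{\max}(f)^m$.
If $f$ is semistable of slope $k$, it follows that
$\sum_xf(x)^m\le(1+(q-1)k^m)^n$, which is \eqref{Equ:power}.

In general, let $(V_j)$ be the Harder--Narasimhan flag of $f$. Repeated
use of Lemma \ref{Lem:splitting} gives
\[
\sum_{x\in V}f(x)^m\le\prod_j\ \sum_{z\in V_j/V_{j-1}}f_{V_j/V_{j-1}}(z)^m .
\]
Each function on the right is ferromagnetic and semistable, and their
slopes are those of $f$. This proves \eqref{Equ:power}.
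\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:PFR}]
Write $k_i=k_i(f)$, $k_*=\sqrt2-1$ and $T(k)=(1+k)/(1+k^2)$. Since
$f(V)=\prod(1+k_i)$, inequality \eqref{Equ:power} gives
$K\ge\prod T(k_i)$. Let $H$ be the member of the Harder--Narasimhan flag
whose dimension is the number of $i$ with $k_i>k_*$. Then
\begin{equation}\label{Equ:correlation}
\frac{|H|\,f(V)}{f(H)^2}=\prod_{k_i\le k_*}(1+k_i)\prod_{k_i>k_*}\frac2{1+k_i}.
\end{equation}

As $\phi$ is convex and $\phi(0)=0$, the ratio $\phi(x)/x$ is increasing.
Hence $\log T(k)/\log(1+k)$ is decreasing in $k$. Since
$T(k_*)=(1+\sqrt2)/2$, its value at $k_*$ is $1/\gamma$. So
$1+k\le T(k)^\gamma$ for $0\le k\le k_*$.

For $k>k_*$, apply this to $\hat k=(1-k)/(1+k)<k_*$. We have
$1+\hat k=2/(1+k)$ and $T(\hat k)=T(k)$, so $2/(1+k)\le T(k)^\gamma$.
Therefore \eqref{Equ:correlation} is at most $K^\gamma$.

Finally, take the function of Remark \ref{Rem:split} with all $k_i=k_*$.
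It has $f(V)=2^{n/2}=K^\gamma$ and $f(H)^2\le|H|$ for every $H$. So
$\gamma$ cannot be lowered.
\end{proof}

\begin{thebibliography}{GGMT}

\bibitem[AD]{AD} R. Ahlswede and D. E. Daykin, An inequality for the
weights of two families of sets, their unions and intersections,
\emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 183--185.

\bibitem[CY]{CY} H. Chen and Y. Yuan, On the tensor product of semistable
Hermitian adelic vector bundles over an adelic curve, arXiv:2611.28474.

\bibitem[ERS]{ERS} Y. Eisenberg, O. Regev and N. Stephens-Davidowitz, A
tight reverse Minkowski inequality for the Epstein zeta function, arXiv
preprint, 2022.

\bibitem[FK]{FK} C. M. Fortuin and P. W. Kasteleyn, On the random-cluster
model I, \emph{Physica} 57 (1972), 536--564.

\bibitem[FS]{FS} M. Faulhuber and S. Steinerberger, Optimal Gabor frame
bounds for separable lattices and estimates for Jacobi theta functions,
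\emph{J. Math. Anal. Appl.} 445 (2017), 407--422.

\bibitem[GGMT]{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, On a
conjecture of Marton, \emph{Ann. of Math.} 201 (2025).

\bibitem[Gra]{Grayson} D. R. Grayson, Reduction theory using
semistability, \emph{Comment. Math. Helv.} 59 (1984), 600--634.

\bibitem[Gri]{Grimmett} G. Grimmett, \emph{The Random-Cluster Model},
Springer, 2006.

\bibitem[K1]{K1} S. D. Kominers, A sharp reverse Minkowski inequality for
the Gaussian mass of integral unimodular lattices through rank 32,
arXiv:2606.01347.

\bibitem[K2]{K2} S. D. Kominers, Majorization and Gaussian-mass maximality
for Construction-A lattices from binary self-dual codes, arXiv:2606.03482.

\bibitem[RS]{RS24} O. Regev and N. Stephens-Davidowitz, A reverse
Minkowski theorem, \emph{Ann. of Math.} 199 (2024), 1--49.

\bibitem[Sam]{Sam} A. Samorodnitsky, An upper bound on $\ell_q$ norms of
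noisy functions, \emph{IEEE Trans. Inform. Theory} 66 (2020), 742--748.

\bibitem[SDS]{SDS} M. Shi, X. Dai and P. Sol\'e, Gaussian mass
inequalities for lattices, arXiv:2611.19749.

\bibitem[SW]{SW} U. Shapira and B. Weiss, Stable lattices and the diagonal
group, \emph{J. Eur. Math. Soc.} 18 (2016), 1753--1767.

\end{thebibliography}

\end{document}
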